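\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
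\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{On simple quotients of 2-Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform categorified Verma modules along arbitrary real roots of a symmetrizable
Kac--Moody algebra, and show that the corresponding singular vectors disappear from the
Grothendieck group. This categorifies simple highest weight modules that are neither
integrable nor parabolic Verma modules. Among them are the quantum analogues of all
admissible modules of Kac and Wakimoto, and all simple highest weight modules in finite
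type of rank two.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Naisse and Vaz lifted the Verma modules of quantum $\slt$ to categories of modules over
superalgebras $A_n$ that enlarge the nilHecke algebras~\cite{NV1,NV2}. They also lifted the
passage to a finite-dimensional quotient: it becomes a deformation of $A_n$, given by a
differential $d_N$. The sequel~\cite{NV3} treats every symmetrizable Kac--Moody algebra $\g$.
It attaches differentials to the \emph{simple} roots, and obtains the parabolic Verma modules
together with the integrable simple modules categorified earlier by
Kang--Kashiwara~\cite{KaKa} and Webster~\cite{Web1}. To our knowledge, no other highest
weight modules have been categorified in this sense.

\smallskip

All these modules are cut out of a Verma module by monomial relations $F_i^Nv=0$. But
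$M(\lambda)$ has a singular vector of weight $\lambda-N\beta$ whenever $\beta$ is \emph{any}
positive real root for which $N=\langle\lambda+\rho,\beta^\vee\rangle$ is a positive integer.
For $\mathfrak{sl}_3$, the highest root and $N=1$, this vector is
\begin{equation}\label{eq:sl3}
[\lambda_2]\,F_2F_1v-[\lambda_2+1]\,F_1F_2v .
\end{equation}
Its coefficients depend on $\lambda$ and have opposite signs, so it cannot be removed by
killing a projective module, as a cyclotomic quotient does. Relations of this kind are needed
for most simple modules in category $\mathcal O$.

\smallskip

In this paper we categorify them. For every symmetrizable $\g$ and every complex weight
$\lambda$ we construct triangulated categories with adjoint functors $\F_i$ and $\E_i$. The
KLR algebras act on products of the $\F_i$, and there are natural triangles
\[
q^{-i\cdot j}\F_j\E_i\to\E_i\F_j\to\delta_{ij}\G_i\to,
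\qquad\qquad
\Q_i\to\G_i\to K_i^2\,\Q_i[-1]\to,
\]
where $\Q_i$ is tensoring with a polynomial ring in one variable. This is the commutator
relation in the form found by Naisse and Vaz. Inside these categories lie subcategories
$\cL_\alpha$, one for each weight $\lambda-\alpha$, and $\cL_0$ is just graded super vector
spaces. Our main result, Theorem~\ref{thm:main}, says that their Grothendieck group is a
non-zero quotient of $M(\lambda)$ in which the singular vectors of all real roots vanish. When
these vectors generate the maximal submodule, we obtain the simple module:
\[
\bigoplus_\alpha K_0(\cL_\alpha)\otimes\bK\ \cong\ L(\lambda).
\]
Here $\bK$ is the ground field of the quantum group. By Corollary~\ref{cor:examples}, this
applies to
\begin{itemize}
\item every admissible weight~\cite{KW} of every affine Lie algebra, in particular at
fractional level;
\item every regular dominant complex weight in finite type, for instance the highest weights
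of the oscillator representations of $\mathfrak{sp}_{2n}$;
\item every weight for $\mathfrak{sl}_3$, $\mathfrak{sp}_4$ and $G_2$, and every weight of
non-critical level for $\widehat{\mathfrak{sl}}_2$.
\end{itemize}

\smallskip

We do not enlarge the KLR algebra by odd generators. We add one even generator $\sigma$,
which carries the last strand around a cylinder to the first position. The resulting algebra
$Z_\alpha$ has a large center, and a central element $W$ defines a deformation of its derived
category. For $\slt$ this is Koszul dual to the setting of~\cite{NV2}. The key point, proved in
\S\ref{sec:singular}, is that a singular vector comes from a \emph{curve} in the spectrum of
the center. A zero of the Shapovalov determinant forces a pole in the Hilbert series of
$Z_\alpha$, and the pole forces a one-parameter family of finite-dimensional modules. The
special fiber of this family represents the singular vector, and its class dies as soon as $W$
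is non-zero on the curve.

\smallskip

As a by-product, the singular vector attached to a real root is the character of an actual
module. In symmetric type it therefore has non-negative coefficients in the dual canonical
basis (Corollary~\ref{cor:positive}), in spite of the sign in~\eqref{eq:sl3}.

\smallskip

Several of our tools come from elsewhere. Inverting $\sigma$ gives a cylindrical KLR algebra
in the sense of Webster~\cite{Web2}. Our central elements are the monopole operators of
Braverman--Finkelberg--Nakajima, who showed that the positive part of a Coulomb branch of
type $ADE$ is a zastava space~\cite{BFN}. The behavior of these operators when a strand is
added parallels the work of Muthiah--Weekes~\cite{MW}. In type $A$,
Braverman--Finkelberg~\cite{BF} realized Verma modules in the $K$-theory of resolved zastava
spaces, and Nakajima~\cite{Nak} related torus fixed loci in such spaces to simple modules of
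finite $W$-algebras. For $\slt$, a categorification of Verma modules by coherent sheaves on
zastava spaces is due to Rouquier, as reported in~\cite{MS}. The deformed categories are
singularity categories~\cite{Orl}, in the relative form of~\cite{EP}. We use no geometry of
these spaces, and prove what we need about $Z_\alpha$ in \S\ref{sec:alg} and
\S\ref{sec:action}.

\begin{rem}
We do not reach every simple highest weight module. From $\mathfrak{sl}_4$ on, the maximal
submodule of a Verma module need not be generated by singular vectors. For such weights we
do not know whether the quotient of $M(\lambda)$ that we categorify is simple.
\end{rem}

\begin{rem}
The categories $\cL_\alpha$ are not claimed to be idempotent complete. By~\cite{Tho}, their
Grothendieck group embeds in that of their idempotent completion, where it spans the
submodule generated by the highest weight vector.
\end{rem}

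%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebra $Z_\alpha$}\label{sec:alg}

\subsection{Reminders on KLR algebras}\label{ssec:klr}

Fix a Cartan datum $(I,\cdot)$ with $I$ finite, and identify $i\in I$ with the corresponding
simple root. Put $q_i=q^{i\cdot i/2}$. A \emph{weight} $\lambda$ is a collection of complex
numbers $\lambda\cdot i$, and $\rho$ is the weight with $\rho\cdot i=i\cdot i/2$. All algebras
are over $\bC$. They are graded by the free abelian group $\Xi$ on generators $q$ and $z_i$
($i\in I$), written multiplicatively. We write $\xi M$ for the shift of $M$ by $\xi\in\Xi$, and
$z^\gamma=\prod z_i^{\gamma_i}$ for $\gamma\in\bN[I]$.

Choose polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ for $i\neq j$ as in~\cite{KL,Rou}, and a total
order on $I$. Set
\[
\zeta_{ij}=Q_{ij}\ \text{ if } i<j,\qquad \zeta_{ij}=1\ \text{ if } i>j,\qquad
\zeta_{ii}=(u-v)^{-1}.
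\]
For $\alpha\in\bN[I]$ of height $n$, let $\Seq(\alpha)$ be the set of words
$\bi=i_1\dotsm i_n$ with sum $\alpha$. Put
\[
\Pol_\alpha=\bigoplus_{\bi\in\Seq(\alpha)}\bC[x_1,\dotsc,x_n]1_\bi,\qquad
\Lambda_\alpha=\Pol_\alpha^{S_n},\qquad \deg(x_a1_\bi)=q_{i_a}^2 .
\]
The superscript $\loc$ means that we invert the non-zero homogeneous elements of
$\Lambda_\alpha$, and a module is \emph{torsion-free} if they act injectively on it. We will
compute in the skew group rings
\[
\cS^0_\alpha=\Pol_\alpha^\loc\rtimes S_n\ \subset\
\cS_\alpha=\Pol_\alpha^\loc[t_1,\dotsc,t_n]\rtimes S_n .
\]
Write $\zeta(a,b)=\sum_\bi\zeta_{i_ai_b}(x_a,x_b)1_\bi$. Since $\zeta(a,b)\zeta(b,a)1_\bi$ has
degree $q^{-2i_a\cdot i_b}$, there is a grading on $\cS_\alpha$ with
\begin{equation}\label{eq:grading}
\deg\bigl(s_a\,\zeta(a,a+1)1_\bi\bigr)=q^{-i_a\cdot i_{a+1}},\qquad
\deg\Bigl(t_a\prod_{b\neq a}\zeta(a,b)1_\bi\Bigr)=z_{i_a}.
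\end{equation}

The \emph{KLR algebra} $R_\alpha\subset\cS^0_\alpha$ is generated by $\Pol_\alpha$ and the
crossings
\[
T_a1_\bi=s_a\,\zeta(a,a+1)1_\bi+\delta_{i_a,i_{a+1}}(x_a-x_{a+1})^{-1}1_\bi .
\]
We denote by $1_{\alpha,\gamma}$ the unit of $R_\alpha\otimes R_\gamma\subset R_{\alpha+\gamma}$.
For an $R_\alpha$-module $M$ we put
\[
M\circ j=R_{\alpha+j}1_{\alpha,j}\otimes_{R_\alpha}M,\qquad
r_iM=1_{\alpha-i,i}M,\qquad \ell_iM=1_{i,\alpha-i}M .
\]
The last two are modules over $R_{\alpha-i}[x]$, with $x$ acting on the strand colored $i$ that
has been split off. The following facts are in~\cite{KL,Rou}.

\begin{enumerate}
\item[(K1)] The elements $T_w$, for fixed reduced expressions of all $w\in S_n$, form a basis
of $R_\alpha$ over $\Pol_\alpha$, and $R_\alpha^\loc=\cS^0_\alpha$. Up to terms with fewer
crossings, $T_ax_b=x_{s_a(b)}T_a$, $T_a^2=0$, and the braid relations hold. In particular
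$R_{\alpha+j}1_{\alpha,j}$ is free of finite rank as a right $R_\alpha[x]$-module.
\item[(K2)] There are natural exact sequences
\begin{gather*}
0\to\delta_{ij}M[x]\to r_i(M\circ j)\to q^{-i\cdot j}(r_iM)\circ j\to0,\\
0\to(\ell_iM)\circ j\to\ell_i(M\circ j)\to\delta_{ij}\,q^{-j\cdot\alpha}M[x]\to0 .
\end{gather*}
In the first, $x^km\mapsto x_{n+1}^k\otimes m$, and $u\otimes m$ lifts to $uT_n\otimes m$. In the
second, $u\otimes m\mapsto u^+\otimes m$, where $u^+$ is $u$ moved one position to the right.
\item[(K3)] Put $\ch M=\sum_\bi\gdim(1_\bi M)\,\bi$, and let $G_\alpha$ be the $\bQ(q)$-span of
the characters of the finitely generated $q^\bZ$-graded $R_\alpha$-modules. The simple modules
give a basis of $G_\alpha$, and so do the indecomposable projectives. There is an isomorphism
$\bigoplus G_\alpha\cong U_q^-(\g)$ with $\ch(R_\alpha1_\bi)\mapsto F_{i_n}\dotsm F_{i_1}$.
\end{enumerate}
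Taking Koszul complexes on generators of $\Lambda_\alpha$ shows that, over $\bQ(q)$, the
Grothendieck group of finitely generated graded $R_\alpha$-modules is spanned by the simple
modules. So $\ch$ identifies it with $G_\alpha$.

\subsection{The winding generator}

Let $c=s_1s_2\dotsm s_{n-1}$, so that $c(a)=a+1$ modulo $n$, and put $\sigma=c\,t_n$.

\begin{defn}
The algebra $Z_\alpha\subset\cS_\alpha$ is generated by $R_\alpha$ and $\sigma$. We set
$Z_0=\bC$.
\end{defn}

From the definition, $\sigma1_{\bj i}=1_{i\bj}\sigma$ has degree $z_i\,q^{i\cdot(\alpha-i)}$, and
\begin{equation}\label{eq:sigma}
\sigma x_a=x_{c(a)}\sigma,\qquad \sigma T_a=T_{a+1}\sigma\quad(a\le n-2),\qquad
\sigma^2T_{n-1}=T_1\sigma^2 .
\end{equation}
The element $\sigma^n=t_1\dotsm t_n$ is central, and $\sigma$ is not a zero divisor. We regard
$R_\alpha$-modules as $Z_\alpha$-modules on which $\sigma$ acts by zero. For $1\le a\le n$ put
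$\tau_a=\sigma T_{n-1}\dotsm T_a$, so that $\tau_n=\sigma$.

\begin{prop}\label{prop:basis}
The monomials $\tau^\bm=\tau_1^{m_1}\dotsm\tau_n^{m_n}$, for $\bm\in\bN^n$, form a basis of
$Z_\alpha$ as a left $R_\alpha$-module.
\end{prop}

\begin{proof}
To see that they span, we may work modulo words with fewer crossings. Then dots and
idempotents move freely to the left, and the $T_a$ satisfy the nilCoxeter relations. For $b<a$,
\[
\tau_a\tau_b=\sigma^2(T_{n-2}\dotsm T_{a-1})(T_{n-1}\dotsm T_b)
=\sigma^2(T_{n-1}\dotsm T_b)(T_{n-1}\dotsm T_a)=T_1\tau_{b+1}\tau_a .
\]
By~\eqref{eq:sigma} and the coset decomposition of $S_n$, a non-zero word in the $T_a$ and
$\sigma$ that contains $m\geq1$ letters $\sigma$ has the form $u\tau_b$. We use induction on $m$
and descending induction on $b$. We may assume that $u=T_w\tau^\bm$. If the last factor
$\tau_a$ of $u$ has $a\le b$, or if there is none, we are done. Otherwise the displayed identity
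rewrites $u\tau_b$ as a word ending in $\tau_a$ with $a>b$.

We have $Z_\alpha^\loc=\cS_\alpha$. The part of degree $m$ in the $t_a$ is free of rank
$\binom{n+m-1}{m}$ over $\cS_\alpha^0$, which is finite over the graded field
$\Lambda_\alpha^\loc$. It is spanned by that many monomials $\tau^\bm$, so they are independent.
\end{proof}

\subsection{Central elements}

For $0\neq\gamma\in\bN[I]$ and homogeneous $f\in\Lambda_\gamma$, define the \emph{monopole
operator} $M_\gamma(f)\in\cS_\alpha$ by
\begin{equation}\label{eq:monopole}
M_\gamma(f)1_\bi=\sum_S f(x_S)\prod_{a\in S,\ b\notin S}\zeta(a,b)\ t_S\,1_\bi .
\end{equation}
Here $S\subset\{1,\dotsc,n\}$ runs over the subsets with $\sum_{a\in S}i_a=\gamma$, we put
$t_S=\prod_{a\in S}t_a$, and $f$ is evaluated at the colored variables indexed by $S$. This
element is central in $\cS_\alpha$. It vanishes unless $\gamma\le\alpha$, and
$M_\alpha(1)=\sigma^n$. By~\eqref{eq:grading},
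\begin{equation}\label{eq:degM}
\deg M_\gamma(f)=\deg(f)\,z^\gamma q^{\gamma\cdot\gamma-2\rho\cdot\gamma},
\end{equation}
which does not depend on $\alpha$.

\begin{prop}\label{prop:central}
The element $M_\gamma(f)$ belongs to $Z_\alpha$.
\end{prop}

\begin{proof}
We use the dual bases behind the comparison of induction and coinduction in~\cite{LV}. Let
$m$ be the height of $\gamma$ and $S_0=\{n-m+1,\dotsc,n\}$. Put $e=1_{\alpha-\gamma,\gamma}$ and
$R'=R_{\alpha-\gamma}\otimes R_\gamma$. Let $D$ be the set of shortest representatives of
$(S_{n-m}\times S_m)\backslash S_n$. Its longest element is $w_1=c^{-m}$. The $eT_w$ with
$w\in D$ form a left $R'$-basis of $eR_\alpha$. Let $\tr\colon eR_\alpha\to R'$ be the coefficient
of $eT_{w_1}$.

The $ew$ with $w\in D$ form a basis of $e\cS_\alpha^0$ over $R'^{\,\loc}$. Let $\pr$ be the
coefficient of $e$ in this basis. It is linear over $R'^{\,\loc}$ on both sides. We have
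$eT_{w_1}=\kappa w_1$ plus terms in the other cosets, where
$\kappa=\prod_{a\in S_0,\,b\notin S_0}\zeta(a,b)\,e$ is central in $R'^{\,\loc}$. Hence
\[
\tr(u)=\kappa^{-1}\pr(uw_1^{-1}),\qquad\text{and so}\qquad
\tr(u\,w_1^{-1}rw_1)=\tr(u)\,r\quad(r\in R').
\]
Note that $w_1^{-1}R'w_1=R_\gamma\otimes R_{\alpha-\gamma}$ lies in $R_\alpha$. For $w\in D$ the
length of $w^{-1}w_1$ is $\ell(w_1)-\ell(w)$. By (K1), the matrix
$\tr(eT_vT_{w^{-1}w_1})$, indexed by $v,w\in D$, is therefore unitriangular with respect to
length. Inverting it, we find $b_w\in R_\alpha1_{\gamma,\alpha-\gamma}$ with
$\tr(eT_vb_w)=\delta_{vw}e$.

For the pairing $(u,b)\mapsto\pr(ub)$ we now have two pairs of dual bases, namely $\{eT_w\}$,
$\{b_ww_1^{-1}\kappa^{-1}\}$ and $\{ew\}$, $\{w^{-1}e\}$. The element
$\kappa f(x_{S_0})t_{S_0}$ commutes with $R'^{\,\loc}$, so inserting it between dual bases gives
the same sum for both pairs. Since $\sigma^m=w_1^{-1}t_{S_0}$, this says that
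\[
\sum_{w\in D}b_w\,\sigma^mf(x_{S_0})\,eT_w=\sum_{w\in D}w^{-1}\kappa f(x_{S_0})t_{S_0}\,w
=M_\gamma(f).
\]
The left side lies in $Z_\alpha$.
\end{proof}

Let $C_\alpha$ be the central subalgebra of $Z_\alpha$ generated by $\Lambda_\alpha$ and the
monopole operators. It is finitely generated, because $\Pol_\alpha$ is finite over
$\Lambda_\alpha$, so that for each $\gamma$ the $M_\gamma(f)$ span a finite
$\Lambda_\alpha$-module. Giving $q$ weight one and the $z_i$ a large weight makes $C_\alpha$
positively graded and connected.

\begin{exe}\label{ex:sl2}
Let $\g=\slt$ and $\alpha=ni$. Then $R_\alpha$ is the nilHecke algebra, a matrix algebra over
$\Lambda_\alpha$. The elements $M_i(x^k)$ with $0\le k<n$ are algebraically independent over
$\Lambda_\alpha$, and they have the same degrees $z_iq^{2k}$ as $\tau_1,\dotsc,\tau_n$. By
Proposition~\ref{prop:basis},
\[
Z_\alpha\cong\Mat_{n!}\bigl(\Lambda_\alpha[M_i(1),M_i(x),\dotsc,M_i(x^{n-1})]\bigr).
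\]
Replacing these $n$ polynomial generators by Koszul dual exterior generators gives the matrix
description of $A_n$ in~\cite[\S2]{NV2}.
\end{exe}

A $(Z_\alpha,Z_{\alpha'})$-bimodule is \emph{balanced} if each $M_\gamma(f)$ acts on it in the
same way from the left and from the right.

\begin{lem}\label{lem:automatic}
Let $\phi\colon B\to B'$ be a map between balanced $(Z_\alpha,Z_{\alpha'})$-bimodules that is
left $R_\alpha$-linear and right $Z_{\alpha'}$-linear. If $B'$ is torsion-free over
$\Lambda_\alpha$, then $\phi$ is left $Z_\alpha$-linear.
\end{lem}

\begin{proof}
The map $\phi$ commutes with $R_\alpha C_\alpha$. By the Vandermonde determinant, $\cS_\alpha$ is
generated by $\cS_\alpha^0$ and the $M_i(x^k)$. So for homogeneous $u\in Z_\alpha$ there is a
non-zero homogeneous $g\in\Lambda_\alpha$ with $gu\in R_\alpha C_\alpha$. Then
$g\,(\phi(ub)-u\phi(b))=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
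\section{Categorical $\g$-action}\label{sec:action}

\subsection{Adding a strand}

There is no obvious map $Z_\alpha\to Z_{\alpha+j}$, because a winding strand would have to cross
the new one. The next proposition gives a bimodule instead. Its two-term resolution is modeled
on the exact sequences of~\cite{KaKa}.

\begin{prop}\label{prop:bimodule}
There is a balanced $(Z_{\alpha+j},Z_\alpha[x])$-bimodule $B_j$ with the following properties.
\begin{enumerate}
\item As an $(R_{\alpha+j},Z_\alpha[x])$-bimodule, $B_j=Z_\alpha\circ j$. For $m\in Z_\alpha$ we
have $\sigma\otimes m=0$ and, if $n\geq1$, $\sigma T_n\otimes m=1\otimes\sigma m$.
\item There is an exact sequence of $(Z_{\alpha+j},R_\alpha[x])$-bimodules
\begin{equation}\label{eq:resolution}
0\to z_jq^{j\cdot\alpha}\,Z_{\alpha+j}1_{j,\alpha}\xrightarrow{\ \cdot\,\sigma\ }
Z_{\alpha+j}1_{\alpha,j}\to B_j\to0 .
\end{equation}
\end{enumerate}
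\end{prop}

\begin{proof}
Put $e=1_{\alpha,j}$. Define a graded homomorphism
$\iota\colon\cS_\alpha\to e\cS_{\alpha+j}e$ that is the obvious inclusion on $\cS^0_\alpha$ and
sends $t_a$ to $\zeta(a,n+1)t_ae$. Its image commutes with $t_{n+1}$ and $x_{n+1}$. Therefore
\[
V=\cS_{\alpha+j}e\,/\,\cS_{\alpha+j}t_{n+1}e\ \cong\
\cS^0_{\alpha+j}e\otimes_{\cS^0_\alpha}\cS_\alpha
\]
is an $(\cS_{\alpha+j},\cS_\alpha[x])$-bimodule. It is balanced: in~\eqref{eq:monopole} the terms
with $n+1\in S$ vanish in $V$, and the others add up to $\iota(M_\gamma(f))$.

Let $B_j$ be the image of $Z_{\alpha+j}e$ in $V$. In $V$ we have $\sigma e=0$ and
\[
\sigma T_ne=s_1\dotsm s_n\,t_{n+1}\,s_n\,\zeta(n,n+1)e=s_1\dotsm s_{n-1}\,\zeta(n,n+1)t_ne
=\iota(\sigma).
\]
Hence $\tau^\bm e=\iota(\tau^\bm)$ in $V$ if $m_{n+1}=0$, and $\tau^\bm e=0$ in $V$ otherwise.
Apply Proposition~\ref{prop:basis} to $\alpha$ and to $\alpha+j$. It shows that
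$B_j=R_{\alpha+j}e\otimes_{R_\alpha}Z_\alpha$, and that the kernel of $Z_{\alpha+j}e\to B_j$ is
$Z_{\alpha+j}\sigma e$. The map $\cdot\,\sigma$ is injective, and it is right
$R_\alpha[x]$-linear by~\eqref{eq:sigma}.
\end{proof}

\begin{cor}\label{cor:finite}
The algebra $Z_\alpha$ is a finite module over $C_\alpha$.
\end{cor}

\begin{proof}
We use induction on the height. By~\eqref{eq:resolution},
$Z_\alpha/Z_\alpha\sigma=\bigoplus_jB_j$, where now $B_j$ is a $(Z_\alpha,Z_{\alpha-j}[x])$-bimodule.
It is finite over $Z_{\alpha-j}[x]$, hence over $C_{\alpha-j}[x]$. Since $B_j$ is balanced and
$\Lambda_{\alpha-j}[x]$ is finite over $\Lambda_\alpha$, it is finite over $C_\alpha$. The module
$Z_\alpha/Z_\alpha\sigma^n$ is filtered by $n$ copies of $Z_\alpha/Z_\alpha\sigma$, so it is finite
too. Finally $\sigma^n\in C_\alpha$ has positive degree in the $z_i$, and the graded Nakayama
lemma applies.
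\end{proof}

\subsection{Categorical commutator}

On derived categories of graded modules we define
\[
\F_j=B_j\otimes_{Z_\alpha}-,\qquad \E_j=\RHom_{Z_{\alpha+j}}(B_j,-),\qquad
\Q_j=-\otimes\bC[x]\quad(\deg x=q_j^2).
\]
The functor $\F_j$ is exact, and on underlying KLR modules it is $M\mapsto M\circ j$. Its right
adjoint is $\E_j$. By~\eqref{eq:resolution}, for a $Z_\alpha$-module $M$ we have
\begin{equation}\label{eq:E}
\E_iM\simeq\Bigl[\,r_iM\xrightarrow{\ \sigma\ }z_i^{-1}q^{-i\cdot(\alpha-i)}\,\ell_iM\,\Bigr]
\end{equation}
as a complex of $R_{\alpha-i}[x]$-modules, placed in degrees $0$ and $1$.

For $\bj\in\Seq(\gamma)$ of length $k$, write $\F_\bj=\F_{j_k}\dotsm\F_{j_1}$. Together these
functors are given by the balanced torsion-free bimodule
$R_{\alpha+\gamma}1_{\alpha,\gamma}\otimes_{R_\alpha}Z_\alpha$. The algebra $R_\gamma$ acts on it
from the right on the last $k$ strands, and by Lemma~\ref{lem:automatic} it acts by bimodule
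maps. Thus the KLR algebras act on products of the $\F_j$. In particular, the crossing
$\F_i\F_j\to\F_j\F_i$ gives by adjunction a map $q^{-i\cdot j}\F_j\E_i\to\E_i\F_j$.

Let $K_i^2$ denote the shift by $z_i^{-1}q^{-2i\cdot\alpha}$ on $Z_\alpha$-modules.

\begin{thm}\label{thm:commutator}
The map $q^{-i\cdot j}\F_j\E_i\to\E_i\F_j$ is an isomorphism for $i\neq j$. For $i=j$ its cone
$\G_i$ fits into a triangle
\[
\Q_i\to\G_i\to K_i^2\,\Q_i[-1]\to .
\]
More precisely, $\G_i$ is given by a complex of bimodules whose cohomology is $Z_\alpha[x]$ in
degree $0$ and $K_i^2Z_\alpha[x]$ in degree $1$.
\end{thm}

\begin{proof}
Since $B_i$ is perfect as a left module, all these functors are given by complexes of bimodules,
obtained by evaluating them on $M=Z_\alpha$. Their cohomology bimodules are balanced.

As $\sigma$ is not a zero divisor, $\E_iM=H_i[-1]$, where $H_i$ is the cokernel
in~\eqref{eq:E}. It is torsion-free. Indeed, $Z_\alpha/Z_\alpha\sigma$ is torsion-free by
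Proposition~\ref{prop:basis}, hence so is $Z_\alpha/\sigma^nZ_\alpha$, and left multiplication by
$\sigma^{n-1}$ embeds $Z_\alpha/\sigma Z_\alpha$ in the latter.

The complex $\E_i\F_jM$ is $\sigma\colon r_i(M\circ j)\to\ell_i(M\circ j)$, with a shift on the
target. In the notation of (K2), Proposition~\ref{prop:bimodule} gives
\[
\sigma(x_{n+1}^k\otimes m)=0,\qquad \sigma(uT_n\otimes m)=u^+\otimes\sigma m .
\]
So $\sigma$ is the composite
\[
r_i(M\circ j)\twoheadrightarrow(r_iM)\circ j\xrightarrow{\ \sigma\circ j\ }(\ell_iM)\circ j
\hookrightarrow\ell_i(M\circ j),
\]
whose middle arrow is injective. We conclude that $H^0(\E_i\F_jM)=\delta_{ij}M[x]$, and that
there is an exact sequence
\begin{equation}\label{eq:H1}
0\to q^{-i\cdot j}\F_jH_i\to H^1(\E_i\F_jM)\to\delta_{ij}K_i^2M[x]\to0 .
\end{equation}
These maps are linear over the KLR algebra on the left and over $Z_\alpha$ on the right. All the
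terms are balanced and torsion-free, so by Lemma~\ref{lem:automatic} they are bimodule maps.

It remains to see that the map in the statement induces the inclusion in~\eqref{eq:H1}. Let
$m\in\ell_iM$ represent $\phi\colon B_i\to M[1]$, where $B_i=\F_iZ_{\alpha-i}$. By the
definition of the adjoint map, the image of $1\otimes m\in\F_jH_i$ is the composite
\[
\F_i(Z_{\alpha-i+j}1_{\alpha-i,j})\to\F_i\F_jZ_{\alpha-i}\to\F_j\F_iZ_{\alpha-i}
\xrightarrow{\ \F_j\phi\ }\F_jM[1].
\]
The first two arrows send the generator to $T_n\otimes1$. Since
$\sigma T_n\otimes1=1\otimes\sigma$, they lift to a map from the
resolution~\eqref{eq:resolution} of the source to $\F_j$ of the resolution of $B_i$, which sends
the generator of the left-hand term to $1\otimes1$. So the composite is represented by
$1\otimes m\in\ell_i(M\circ j)$. Such elements generate $\F_jH_i$ over the KLR algebra, and the
claim follows.
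\end{proof}

\subsection{Verma modules}\label{ssec:verma}

Let $\Gamma=\{q^a:a\in\bC\}$, and let $\bK$ be the fraction field of $\bQ[\Gamma]$. We consider
$U_q(\g)$ over $\bK$. For a weight $\lambda$, the Verma module is
$M(\lambda)=\bigoplus_\alpha M(\lambda)_\alpha$, and $K_i$ acts on $M(\lambda)_\alpha$ by
$q^{i\cdot(\lambda-\alpha)}$. Submodules are understood to be graded by $\alpha$, and $L(\lambda)$
is the simple quotient. The weight determines a \emph{specialization}
\begin{equation}\label{eq:special}
\Xi\to\Gamma,\qquad q\mapsto q,\qquad z_i\mapsto q^{-2\lambda\cdot i},
\end{equation}
under which the two meanings of $K_i^2$ agree.

By (K3) we may identify $M(\lambda)_\alpha$ with $G_\alpha\otimes\bK$ in such a way that $F_i$ is
induced by $\F_i$. Formula~\eqref{eq:E} suggests the operator
\begin{equation}\label{eq:Echar}
[\E_i]\ch M=\ch(r_iM)-z_i^{-1}q^{-i\cdot(\alpha-i)}\ch(\ell_iM).
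\end{equation}
By (K2), it satisfies
\[
[\E_i]F_j-q^{-i\cdot j}F_j[\E_i]=\delta_{ij}\frac{1-K_i^2}{1-q_i^2}.
\]
Thus the operators $q_iK_i^{-1}[\E_i]$ kill the highest weight vector and have the same
commutators with the $F_j$ as the Chevalley generators. It follows that
$E_i=q_iK_i^{-1}[\E_i]$ on $M(\lambda)$.

\subsection{Potentials}\label{ssec:potentials}

Fix $\lambda$, and grade everything by $\Gamma$ using~\eqref{eq:special}.

\begin{defn}
A \emph{potential} for $\lambda$ is a formal sum $W=\sum_{\gamma\neq0}M_\gamma(f_\gamma)$, in which
each non-zero term has trivial degree in $\Gamma$.
\end{defn}

Only finitely many terms survive in a given $Z_\alpha$, so $W$ is a central element of each of
them. Let $Z_\alpha[\eta]$ be the dg algebra obtained by adjoining a central exterior generator
$\eta$ of cohomological degree $-1$ and trivial $\Gamma$-degree, with $d\eta=W$. A bounded complex
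$Y$ of $Z_\alpha$-modules gives an \emph{induced} dg module
$Y[\eta]=Z_\alpha[\eta]\otimes_{Z_\alpha}Y$.

\begin{defn}
The category $\cD_\alpha$ is the quotient of the derived category of graded dg
$Z_\alpha[\eta]$-modules with bounded cohomology by the thick subcategory generated by the
induced modules. The category $\cL_\alpha=\cL_\alpha(\lambda,W)$ is the full triangulated
subcategory of $\cD_\alpha$ generated by the finitely generated graded $R_\alpha$-modules, on which
$\sigma$ and $\eta$ act by zero. We write $v\in\cL_0$ for the module $\bC$.
\end{defn}

The surjection $Y[\eta]\to Y$ has kernel $Y[1]$, so these categories are $2$-periodic. As
in~\cite{NV2}, the functor $\E_i$ produces infinite sums, and we also use the cone
$\bar\E_i$ of the dot $x\colon q_i^2\E_i\to\E_i$.

\begin{thm}\label{thm:action}
Let $W$ be a potential for $\lambda$.
\begin{enumerate}
\item The adjoint functors $\F_i$ and $\E_i$, the action of the KLR algebras, and the statements
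of Theorem~\ref{thm:commutator} descend to the categories $\cD_\alpha$.
\item The categories $\cL_\alpha$ are stable under $\F_i$ and $\bar\E_i$.
\item The category $\cL_0$ is that of finite-dimensional $\Gamma\times\bZ/2\bZ$-graded vector
spaces. For $Y\in\cL_\alpha$, the spaces $\Hom(q^a\F_\bi v,Y)$ are finite-dimensional. In finite
type, $\cL_\alpha$ is generated by the summands of the $\F_\bi v$, and all its Hom-spaces are
finite-dimensional.
\item With the action induced by $\F_i$ and $\bar\E_i$, the space
$K(\lambda,W)=\bigoplus_\alpha K_0(\cL_\alpha)\otimes_{\bZ[\Gamma]}\bK$ is a non-zero quotient of
$M(\lambda)$. The quotient map sends $\ch M$ to $[M]$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\bC[w]$ act on every $Z_\alpha$ through $w\mapsto W$. The dg algebra $Z_\alpha[w,\eta]$
with $d\eta=W-w$ is free over $\bC[w]$ and quasi-isomorphic to $Z_\alpha$, and its reduction
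modulo $w$ is $Z_\alpha[\eta]$. Consider the derived categories of $\bC[w]$-linear dg bimodules
over these algebras. The heart of the standard $t$-structure consists of the bimodules on which
$W$ acts equally from both sides, so it contains the balanced ones. Hence $B_j$, its dual
$H_j[-1]$, the adjunction maps and the KLR action are defined in these categories.
Theorem~\ref{thm:commutator} holds there too, since it is a statement about cohomology bimodules.

Derived reduction modulo $w$ respects tensor products, duals and triangles. It transports all
this structure to dg $Z_\alpha[\eta]$-modules. The resulting functors commute with induction, and
with restriction to $Z_\alpha$. So they preserve boundedness and induced modules, and everything
passes to the quotients $\cD_\alpha$.

(2) Let $M$ be a finitely generated graded $R_\alpha$-module. Up to sums and shifts, we may view it
as a $\Xi$-graded module in $z$-degree zero. Then $\F_iM=M\circ i$ is of the same kind.
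By~\eqref{eq:E}, the cohomology of $\E_iM$ consists of shifts of $r_iM$ and $\ell_iM$. Each lies in
a single $z$-degree, so $\sigma$ acts on it by zero. Each is finitely generated over
$R_{\alpha-i}[x]$, so the kernel and cokernel of $x$ are finitely generated over $R_{\alpha-i}$.
Truncating, we find that $\bar\E_iM$ lies in $\cL_{\alpha-i}$, and that its class is the image of
$(1-q_i^2)[\E_i]\ch M$.

(3) In $Z_0=\bC$ we have $W=0$. So $\cD_0$ is the stable category of an exterior algebra on one
generator. For a bounded dg module $Y$, the maps from shifts of $v$ to $Y$ are computed by the
cohomology of $Y$ with respect to $d+\eta$. This describes $\cL_0$. By adjunction,
$\Hom(q^a\F_\bi v,Y)=\Hom(q^av,\E_{i_1}\dotsm\E_{i_n}Y)$. If $Y$ is a finitely generated
$R_\alpha$-module, then by~\eqref{eq:E} the cohomology of $\E_{i_1}\dotsm\E_{i_n}Y$ is
finite-dimensional in each $\Gamma$-degree, and the second claim follows. For the last one, note
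that $\F_\bi v=R_\alpha1_\bi$, and that $R_\alpha$ has finite global dimension in finite
type~\cite{McN}.

(4) By the definition of $\cL_\alpha$, the map $M(\lambda)\to K(\lambda,W)$ is surjective. It
commutes with the $F_i$, and with the $E_i$ by the proof of (2). It is non-zero on
$M(\lambda)_0$ by (3).
\end{proof}

\begin{rem}
For $W=0$ we get a 2-Verma module, in the sense that $K(\lambda,0)=M(\lambda)$ for all $\lambda$.
Indeed, $1_\bi Y$ is then a dg module over $\bC[\eta]$, and the Euler characteristics of
$(1_\bi Y,d+\eta)$ recover the character of $Y$ from its class in $K_0(\cL_\alpha)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular vectors}\label{sec:singular}

\subsection{Curves of modules}

We return to the grading by $\Xi$. Fix a positive real root $\beta$ and an integer $N\geq1$, and
put
\[
\chi=z^\beta\,q^{N\beta\cdot\beta-2\rho\cdot\beta}\in\Xi .
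\]
Under~\eqref{eq:special}, $\chi$ becomes trivial exactly when
\begin{equation}\label{eq:hyperplane}
2(\lambda+\rho)\cdot\beta=N\,\beta\cdot\beta .
\end{equation}
We use one result from representation theory. If $\lambda$ satisfies~\eqref{eq:hyperplane}, then
the maximal submodule of $M(\lambda)$ has a non-zero vector in $M(\lambda)_{N\beta}$. This follows
from the factorization of the Shapovalov determinant, due to Kac--Kazhdan~\cite{KK} in the
classical case. For the quantum case see~\cite[\S4.1]{Jos}.

\begin{thm}\label{thm:curve}
Let $\alpha=N\beta$, and let $s$ be a variable of degree $\chi$. There is a non-zero graded
$Z_\alpha[s]$-module $X$, free of finite rank over $\bC[s]$, such that:
\begin{enumerate}
\item a homogeneous element of $C_\alpha$ acts as a scalar multiple of $s^m$ if its degree is
$\chi^m$, and as zero if its degree is not a power of $\chi$;
\item the element $\sigma^n=M_\alpha(1)$ acts as a non-zero multiple of $s^N$.
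\end{enumerate}
\end{thm}

The proof rests on two lemmas. The first converts a degeneration of the Shapovalov form into a
statement about the center.

\begin{lem}\label{lem:pole}
Let $\mu$ be a weight. Suppose that $Z_\alpha$ is finite over the subalgebra generated by
homogeneous elements $g_1,\dotsc,g_r\in C_\alpha$, none of whose degrees becomes trivial under the
specialization for $\mu$. Then the maximal submodule of $M(\mu)$ meets $M(\mu)_\alpha$ trivially.
\end{lem}

\begin{proof}
Let $P_a$ run over the indecomposable $q^\bZ$-graded projective $R_\alpha$-modules up to shift. Let
$L_a$ be the simple top of $P_a$, and put $\hat P_a=Z_\alpha\otimes_{R_\alpha}P_a$. By the graded
Nakayama lemma, every finitely generated graded projective $Z_\alpha$-module is a sum of shifts of
the $\hat P_a$. By~\eqref{eq:resolution} the functors $\F_j$ preserve perfect complexes. So
$R_\alpha1_\bi=\F_\bi\bC$ is a perfect $Z_\alpha$-module, and so is its summand $P_a$. Write
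\[
[P_a]=\sum_bS_{ab}[\hat P_b],\qquad S_{ab}\in\bZ[\Xi].
\]
Applying $\gdim\Hom_{R_\alpha}(P_c,-)$ gives a matrix identity $U=SV$, where
\[
U_{ac}=\gdim\Hom_{R_\alpha}(P_c,P_a),\qquad V_{bc}=\gdim\Hom_{R_\alpha}(P_c,\hat P_b).
\]
By (K3), the matrix $U$ is invertible over $\bQ(q)$. The entries of $V$ are Hilbert series of finite
modules over $\bC[g_1,\dotsc,g_r]$, so they lie in $\prod_k(1-\deg g_k)^{-1}\bZ[\Xi]$. By
hypothesis they can be specialized at $\mu$. Hence $S$ stays invertible after specialization.

The graded Euler characteristic of $\RHom_{Z_\alpha}(P_a,L_b)$ is obtained from $S_{ab}$ by
inverting all degrees. The $\ch L_b$ form a basis of $M(\mu)_\alpha$. So the Euler characteristics of
the $\RHom_{Z_\alpha}(P_a,-)$ give linear forms that separate the points of $M(\mu)_\alpha$. By (K3)
they are linear combinations of the forms given by $\RHom_{Z_\alpha}(R_\alpha1_\bi,-)$. By
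adjunction the latter are the maps $[\E_{i_1}]\dotsm[\E_{i_n}]\colon M(\mu)_\alpha\to M(\mu)_0$, and
these vanish on the maximal submodule.
\end{proof}

A \emph{point} of $C_\alpha$ is a homomorphism $p\colon C_\alpha\to\bC$. The \emph{origin} is the
point that kills all homogeneous elements of non-trivial degree. We call $p$ \emph{$\chi$-fixed} if
it kills every homogeneous element whose degree is not a power of $\chi$. It is enough to check
this on homogeneous generators. In particular, a $\chi$-fixed point kills the augmentation ideal
$\Lambda_\alpha^+$ of $\Lambda_\alpha$.

\begin{lem}\label{lem:descent}
Let $\alpha\neq0$ have height $n$, and let $p$ be a $\chi$-fixed point of $C_\alpha$ with
$p(\sigma^n)=0$. Then, for some $j$, there is a $\chi$-fixed point $p'$ of $C_{\alpha-j}$ that takes
the same value as $p$ on every monopole operator.
\end{lem}

\begin{proof}
The $C_\alpha$-module $Z_\alpha$ is finite and faithful, so $p$ lies in its support. Then $p$ lies in
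the support of $Z_\alpha/Z_\alpha\sigma^n$, and hence in that of one of the summands $B_j$ of
$Z_\alpha/Z_\alpha\sigma$. The space $B_j/\ker(p)B_j$ is therefore non-zero and finite-dimensional.
Choose in it a common eigenvector for the right action of the commutative algebra
$C_{\alpha-j}[x]$, and let $p'$ be the resulting point of $C_{\alpha-j}$. Since $B_j$ is balanced,
$p'$ and $p$ agree on monopole operators. The ideal $\Lambda_{\alpha-j}^+$ is nilpotent in
$\Lambda_{\alpha-j}[x]$ modulo $\Lambda_\alpha^+$, so $p'$ kills it. Thus $p'$ is $\chi$-fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Real roots are indivisible in $\bZ[I]$, so $\Xi/\chi^\bZ$ is torsion-free, and $q$ is non-trivial in
it. Embedding this group in $\Gamma$ with $q\mapsto q$, we get a weight $\mu$ whose specialization
has kernel exactly $\chi^\bZ$. It satisfies~\eqref{eq:hyperplane}.

Choose a finite set of homogeneous generators of $C_\alpha$ of non-trivial degree. Let
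$g_1,\dotsc,g_r$ be those whose degree is not a power of $\chi$. Their common zeros are the
$\chi$-fixed points. If the origin were the only one, then $C_\alpha$ would be finite over
$\bC[g_1,\dotsc,g_r]$, and by Corollary~\ref{cor:finite} so would $Z_\alpha$.
Lemma~\ref{lem:pole} would then contradict the Kac--Kazhdan theorem for $\mu$. Hence there is a
$\chi$-fixed point $p$ other than the origin. It is non-zero on some monopole operator.

We claim that $p(\sigma^n)\neq0$. Otherwise, apply Lemma~\ref{lem:descent} as long as possible.
Each point obtained is non-zero on some monopole operator, so the process stops at some
$0\neq\gamma<\alpha$. There we have a $\chi$-fixed point of $C_\gamma$ that does not kill
$M_\gamma(1)$. By~\eqref{eq:degM},
\[
z^\gamma q^{\gamma\cdot\gamma-2\rho\cdot\gamma}=\chi^m\quad\text{for some }m .
\]
This forces $\gamma=m\beta$ and $m^2\,\beta\cdot\beta=mN\,\beta\cdot\beta$. Since
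$\beta\cdot\beta>0$, we get $m=N$, contradicting $\gamma<\alpha$. The same computation shows that
$\deg\sigma^n=\chi^N$.

Define a graded homomorphism $C_\alpha\to\bC[s]$ by sending a homogeneous element $g$ to
$p(g)s^m$ if $\deg g=\chi^m$, and to zero if $\deg g$ is not a power of $\chi$. Let $X$ be the
quotient of $Z_\alpha\otimes_{C_\alpha}\bC[s]$ by its $s$-torsion. It is graded, finitely generated
and torsion-free over $\bC[s]$, hence free. Its fiber at $s=1$ is $Z_\alpha/\ker(p)Z_\alpha$, which
is non-zero. Both properties hold by construction.
\end{proof}

\subsection{Positivity}

Put $\Theta=X/sX$. This is a non-zero finite-dimensional graded $Z_{N\beta}$-module. Its character
is a combination of characters of simple $R_{N\beta}$-modules with coefficients in $\bN[\Xi]$.

\begin{cor}\label{cor:positive}
For every $\lambda$ satisfying~\eqref{eq:hyperplane}, the specialization
$\theta_\beta\in M(\lambda)_{N\beta}$ of $\ch\Theta$ is a non-zero singular vector. In particular, if
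the Cartan datum is symmetric, then this singular vector has coefficients in
$\bN[q^{\pm1},q^{\pm2\lambda\cdot i}:i\in I]$ in the dual canonical basis.
\end{cor}

\begin{proof}
The coefficients are non-negative and not all zero, so $\theta_\beta\neq0$. For each word $\bj i$,
the map $\sigma\colon1_{\bj i}X\to1_{i\bj}X$ is a homogeneous map of graded free
$\bC[s]$-modules. By Theorem~\ref{thm:curve}(2), it becomes an isomorphism when $s$ is inverted.
So the degrees of homogeneous bases of the two modules agree, up to the degree of $\sigma$ and
powers of $\chi$. After specialization this gives
\[
\gdim1_{i\bj}\Theta=z_i\,q^{i\cdot(N\beta-i)}\gdim1_{\bj i}\Theta .
\]
By~\eqref{eq:Echar}, we conclude that $[\E_i]\theta_\beta=0$. In symmetric type we may take
$Q_{ij}=\pm(u-v)^{-i\cdot j}$, and then the simple modules give the dual canonical basis~\cite{VV}.
\end{proof}

\begin{rem}
The fiber $X/(s-1)X$ is $\Gamma$-graded and has the same character as $\Theta$. On it $\sigma$ is
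invertible, so by~\eqref{eq:E} it is killed by every $\E_i$. Thus the singular vector lifts to a
highest weight object, of which $\Theta$ is a degeneration.
\end{rem}

\begin{exe}\label{ex:sl3}
Let $\g=\mathfrak{sl}_3$, let $\beta$ be the highest root, and take $N=1$. Then
$\chi=z_1z_2q^{-2}$. We can take $X=\bC[s]a\oplus\bC[s]b$ with $a=1_{12}a$ and $b=1_{21}b$. Dots and
crossings act by zero, while $\sigma a=b$ and $\sigma b=sa$. Writing $L_{12}$ and $L_{21}$ for the two
simple KLR modules, we get
\[
\theta_\beta=\ch L_{12}+q^{-2\lambda_2-1}\ch L_{21},\qquad\lambda_2=\lambda\cdot2 .
\]
Since $\ch L_{12}=(1-q^2)(F_2F_1-qF_1F_2)v$, and symmetrically for $L_{21}$, this is a multiple
of~\eqref{eq:sl3}. For the potential $W=M_\beta(1)$, the module $\Theta$ is quasi-isomorphic to
$X[\eta]$. So $L_{12}$ and $L_{21}$ become isomorphic in $\cL_\beta$, up to a grading shift and a
homological shift by one.
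\end{exe}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple quotients of 2-Verma modules}\label{sec:simple}

\subsection{The categorification theorem}

Fix a weight $\lambda$. Let $\Phi(\lambda)$ be the set of positive real roots $\beta$ for which
\[
N_\beta=\frac{2(\lambda+\rho)\cdot\beta}{\beta\cdot\beta}
\]
is a positive integer. Each of them gives a degree $\chi_\beta$, a module $X_\beta$ and a singular
vector $\theta_\beta$, as in \S\ref{sec:singular} with $N=N_\beta$. Choose a monopole operator
$W_\beta=M_{m_\beta\beta}(f_\beta)$ that acts non-trivially on $X_\beta$, with $m_\beta$ as small as
possible. One exists by Theorem~\ref{thm:curve}(2), and its degree is $\chi_\beta^{m_\beta}$, which is
trivial in $\Gamma$. So for every subset $\Pi\subset\Phi(\lambda)$ we have a potential
\[
W_\Pi=\sum_{\beta\in\Pi}W_\beta .
\]

\begin{exe}
If $\beta=i$ is simple, Example~\ref{ex:sl2} shows that $W_\beta$ is a multiple of
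$M_i(x^{N_\beta-1})$. This linear function of the generators of $C_{ni}$ is the counterpart of the
differential $\omega_1\mapsto\pm x_1^{N_\beta-1}$ in~\cite{NV2}. For a non-simple root, $W_\beta$ has
degree at least two in $\sigma$.
\end{exe}

The following condition concerns only the classical Lie algebra $\g$.

\begin{defn}
A subset $\Pi\subset\Phi(\lambda)$ \emph{presents} $\lambda$ if, in the classical Verma module of
highest weight $\lambda$, the singular vector of weight $\lambda-N_\beta\beta$ is unique up to a scalar
for each $\beta\in\Pi$, and these vectors generate the maximal submodule.
\end{defn}

\begin{thm}\label{thm:main}
Let $\g$ be a symmetrizable Kac--Moody algebra, let $\lambda$ be a weight, and let
$\Pi\subset\Phi(\lambda)$. Then $K(\lambda,W_\Pi)$ is a non-zero quotient of $M(\lambda)$ in which
$\theta_\beta$ vanishes for all $\beta\in\Pi$. If $\Pi$ presents $\lambda$, then there is an
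isomorphism of $U_q(\g)$-modules
\[
\bigoplus_\alpha K_0\bigl(\cL_\alpha(\lambda,W_\Pi)\bigr)\otimes_{\bZ[\Gamma]}\bK\ \cong\ L(\lambda),
\]
which sends $[\F_\bi v]$ to $F_{i_n}\dotsm F_{i_1}v$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:action}, $K(\lambda,W_\Pi)$ is a non-zero quotient of $M(\lambda)$. Let
$\beta\in\Pi$, and write $X=X_\beta$ and $m=m_\beta$. Two distinct positive real roots are never
proportional. So for $\beta'\neq\beta$ the degree of $W_{\beta'}$ is not a power of $\chi_\beta$, and
$W_{\beta'}$ acts by zero on $X$. Hence $W_\Pi$ acts on $X$ as a non-zero multiple of $s^m$. This
action is injective, so the induced module $X[\eta]$ is quasi-isomorphic to $X/s^mX$. Therefore
\[
X/s^mX\cong0\quad\text{in }\cD_{N_\beta\beta}.
\]
On the other hand, $X/s^mX$ is finite-dimensional and graded by $\Xi$. Filtering it by total
$z$-degree shows that it is an iterated extension of finite-dimensional KLR modules. So its class in
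$K(\lambda,W_\Pi)$ is the image of its character. That character is
$(1+\chi_\beta+\dots+\chi_\beta^{m-1})\ch\Theta$, which specializes to $m\theta_\beta$. We conclude that
$\theta_\beta$ maps to zero.

Let $J\subset M(\lambda)$ be the submodule generated by the $\theta_\beta$ with $\beta\in\Pi$. We now
have surjections
\begin{equation}\label{eq:sandwich}
M(\lambda)/J\twoheadrightarrow K(\lambda,W_\Pi)\twoheadrightarrow L(\lambda).
\end{equation}
Suppose that $\Pi$ presents $\lambda$, and embed $\bK$ in $\bC(\!(\hbar)\!)$ by
$q^a\mapsto e^{a\hbar}$. The $\bC[\![\hbar]\!]$-span of the vectors $F_{i_n}\dotsm F_{i_1}v$ is a
lattice stable under the $E_i$ and $F_i$. Its reduction modulo $\hbar$ is the classical Verma
module~\cite[Ch.~33]{Lus}. After rescaling by a power of $\hbar$, each $\theta_\beta$ reduces to a
non-zero classical singular vector, and by hypothesis these generate the maximal submodule.

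The rank of a matrix can only drop modulo $\hbar$. We apply this to a spanning set of $J_\alpha$, and
to the Shapovalov form. Writing $L^{\mathrm{cl}}$ for the classical simple module, we obtain
\[
\dim(M(\lambda)/J)_\alpha\le\dim L^{\mathrm{cl}}_\alpha\le\dim L(\lambda)_\alpha .
\]
So both maps in~\eqref{eq:sandwich} are isomorphisms.
\end{proof}

\begin{rem}
The graded Euler characteristic of the morphisms from $\F_\bi v$ to $Y$ is
$[\E_{i_1}]\dotsm[\E_{i_n}][Y]$, which is the Shapovalov pairing up to a monomial. Thus, when $\Pi$
presents $\lambda$, the Euler form detects every class in $K(\lambda,W_\Pi)$. No quotient by its radical
has been taken: for $W=0$ the same definitions give $M(\lambda)$.
\end{rem}

\subsection{Examples of simple modules}

Suppose that $\g$ is of finite type, or that $\g$ is affine and $\lambda$ has non-critical level. Then
we have the following classical facts, for which see~\cite{Hum,Jan} in finite type and~\cite{KK,KT} in
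affine type. Spaces of homomorphisms between Verma modules have dimension at most one. If $L(\mu)$ is a
composition factor of the Verma module of highest weight $\lambda$ and $\mu\neq\lambda$, then the Verma
module of highest weight $\mu$ embeds in that of highest weight $\lambda-N_\beta\beta$ for some
$\beta\in\Phi(\lambda)$. It follows that $\Phi(\lambda)$ presents $\lambda$ if and only if the maximal
submodule of the classical Verma module is generated by singular vectors.

\begin{cor}\label{cor:examples}
The categories $\cL_\alpha(\lambda,W_{\Phi(\lambda)})$ categorify the simple module $L(\lambda)$ in each
of the following cases.
\begin{enumerate}
\item The algebra $\g$ is affine and $\lambda$ is admissible in the sense of Kac and Wakimoto.
\item The algebra $\g$ is of finite type and $N_\beta\notin\{0,-1,-2,\dotsc\}$ for all positive roots
$\beta$.
\item The algebra $\g$ is of finite type and rank at most two, and $\lambda$ is arbitrary.
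\item The algebra $\g$ is $\widehat{\mathfrak{sl}}_2$ and $\lambda$ has non-critical level.
\end{enumerate}
\end{cor}

\begin{proof}
In the first two cases, Kac and Wakimoto~\cite{KW} show that the maximal submodule is generated by the
singular vectors attached to the simple roots of the integral root system of $\lambda$. So these roots
already present $\lambda$, and $\Phi(\lambda)$ does too.

In the last two cases the integral Weyl group is trivial, of order two, or dihedral. Its non-zero
Kazhdan--Lusztig polynomials equal $1$, so every composition factor of the Verma module occurs
once~\cite{Jan,KT}. Each factor other than $L(\lambda)$ is the top of a proper Verma submodule. The
quotient by the sum of these submodules is therefore simple.
\end{proof}

\begin{exe}
Let $\g=\mathfrak{sp}_{2n}$ with $n\geq2$, and let $\lambda=-\frac12\varpi_n$ be the highest weight of the
even oscillator representation. In standard coordinates, $\lambda+\rho=(n-\frac12,\dotsc,\frac32,\frac12)$.
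The integral root system has type $D_n$. Its simple roots are $\varepsilon_k-\varepsilon_{k+1}$, with
$N_\beta=1$, and $\varepsilon_{n-1}+\varepsilon_n$, with $N_\beta=2$. The differentials of~\cite{NV3}
account for the first $n-1$ of them and give a parabolic Verma module. The last root is not simple in $\g$.
Adding its term to the potential gives a categorification of the oscillator representation itself.
\end{exe}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
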